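# Projective duality and the co-calibrated $G_2$ structure on the space of cuspidal cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov and Dunajski proved that the space of plane cuspidal cubics carries a canonical co-calibrated $G_2$ structure. We give a self-contained proof in which no Lie bracket, structure equation or dual four-form is computed. Polarity in a conic preserves the structure, and no nonzero one-form or two-form is invariant under both this polarity and the projective group. The torsion equations follow at once.

## 1. Introduction

### Notation

Let $G=SL(3,\mathbb C)$, and let $C_0\subset\mathbb{CP}^2$ be the cubic $F=Y^2Z-X^3=0$. It is classical that all cuspidal cubics are projectively equivalent [H], so they form a homogeneous space $M=G/H$ with base point $o=C_0$. An element of the stabiliser $H$ fixes the cusp, the flex, and the point where their tangents meet. It is therefore diagonal, and
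$$H=\{h_a=\operatorname{diag}(a,a^4,a^{-5}) : a\in\mathbb C^*\}.$$

A *complex $G_2$ structure* consists of a holomorphic metric $g$ and three-form $\phi$ which, in suitable local coframes, are
$$
g=\sum_{j=1}^7(\theta^j)^2,\qquad
\phi=\theta^{123}+\theta^{145}+\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356}. \tag{1}
$$
Here $\theta^{jkl}=\theta^j\wedge\theta^k\wedge\theta^l$. The complex-linear Hodge star of $g$ and $\mathrm{vol}=\theta^{1234567}$ satisfies $**=1$ and $\phi\wedge*\phi=7\,\mathrm{vol}$.

Let $\mathcal V$ be the space of binary sextics $\sum_{k=0}^6\binom6k v_k\,t^{6-k}s^k$. We regard the $v_k$ as linear forms on $\mathcal V$. The classical transvectants
$$
\langle U,V\rangle_p=\frac1{p!}\sum_{j=0}^p(-1)^j\binom pj\,
(\partial_t^{\,p-j}\partial_s^{\,j}U)\,(\partial_t^{\,j}\partial_s^{\,p-j}V)
$$
commute with linear substitutions of $(s,t)$ of determinant one. Thus
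$$
g(U,V)=\frac{1}{1440}\langle U,V\rangle_6,\qquad
\phi(U,V,W)=-\frac{\sqrt{5/2}}{120^3}\,\langle\langle U,V\rangle_3,W\rangle_6 \tag{2}
$$
are $SL(2,\mathbb C)$-invariant tensors on $\mathcal V$.

Finally, let $\sigma=N^{-1}dN$ be the Maurer–Cartan form of $G$. Define one-forms $\theta^1,\dots,\theta^7$, and abbreviations $z_j,w_j$, by
$$
\begin{aligned}
z_1&=\theta^1+i\theta^5=\sqrt2\,\sigma_{23}, & w_1&=\theta^1-i\theta^5=\sqrt2\,\sigma_{32},\\
z_2&=\theta^2+i\theta^6=\sigma_{31}/\sqrt2, & w_2&=\theta^2-i\theta^6=\sigma_{13}/\sqrt2,\\
z_3&=\theta^3-i\theta^7=-\sqrt{2/5}\,\sigma_{12},\quad & w_3&=\theta^3+i\theta^7=\sqrt{2/5}\,\sigma_{21},\\
\theta^4&=(\sigma_{22}-4\sigma_{11})/(2i\sqrt{10}).
\end{aligned} \tag{3}
$$
This is the coframe of [DD].

### The theorem

**Theorem** (Doubrov–Dunajski [DD, Theorem 1.1]). *The normal velocity of a moving cubic identifies tangent vectors to $M$ with binary sextics. Under this identification, (2) defines a canonical $G$-invariant complex $G_2$ structure on $M$, given by (1) in the coframe (3). The structure is co-calibrated:*
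$$
d*\phi=0,\qquad d\phi=\lambda*\phi+*\tau, \tag{4}
$$
*where $\lambda$ is a constant and $\tau$ is a three-form with $\phi\wedge\tau=\phi\wedge*\tau=0$.*

*It restricts to real co-calibrated structures on $SU(2,1)/U(1)$, where it is Riemannian, and on $SU(3)/U(1)$ and $SL(3,\mathbb R)/\mathbb R^*$, where it has split signature.*

The statement in [DD] suppresses the normalising constants in (2). It also prints the outer transvectant with index 3. The intended index is 6, as in Section 2 of that paper.

### Previous proofs

The $G_2$ structure attached to binary sextics is described by Dunajski and Godliński [DG]. They also give computer-assisted criteria, in terms of a seventh-order ODE, for its torsion components to vanish.

The proof of (4) in [DD] chooses a basis of $\mathfrak{su}(2,1)$ and computes eight structure equations with thirty terms in all. From these one must evaluate $d\phi$ and $d*\phi$.

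Another route is to complexify the four-parameter family of co-calibrated structures on Aloff–Wallach spaces found by Cabrera, Monar and Swann [CMS]; see also [BO]. That family is likewise checked by writing out $*\phi$ and differentiating it with the Maurer–Cartan equations. A recent account is [CS, §2].

### What is new

The theorem is not new. The new observation is that **projective duality is an automorphism of the structure, and this forces (4)**. I know of no earlier proof along these lines. The proof of (4) in Section 3 never uses the individual coefficients of $\phi$. It needs neither the structure equations nor the classification of $G_2$ torsion.

Two ingredients are old.

- The cuspidal cubic is its own polar reciprocal, like the other W-curves of Klein and Lie. See the introduction of [D].
- An invariant $G_2$ structure is co-calibrated if there is no invariant two-form. Lê and Munir use this in [LM, §5], and arguments of this kind go back to Bryant's treatment of $SO(5)/SO(3)$ [B].

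The second principle does not apply to the action of $G$ on $M$, which has three independent invariant two-forms. Duality eliminates all three.

Section 2 constructs the structure and verifies (1), so that nothing is assumed from [DD] or [DG]. The sextic there is the one found in [DD], written in a form that displays the duality. The transvectants are evaluated by the classical symbolic method.

## 2. The structure

### Tangent vectors are sextics

Parametrise $C_0$ by $\gamma(s,t)=(st^2,\,t^3,\,s^3)^T$, and put $J=\operatorname{diag}(-3,2,1)$. Then
$$
dF_{\gamma(s,t)}=t^3\,(-3s^2t,\ 2s^3,\ t^3)=t^3\,\gamma(t,s)^TJ. \tag{5}
$$
Note the exchange of $s$ and $t$ on the right. This is the self-duality of $C_0$.

An element $A\in\mathfrak{sl}(3,\mathbb C)$ moves the curve with normal velocity $dF_\gamma(A\gamma)=t^3S_A$, where
$$
S_A(s,t)=\gamma(t,s)^TJA\,\gamma(s,t). \tag{6}
$$
Written out,
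$$
\begin{aligned}
S_A={}&A_{32}t^6+A_{31}t^5s-3A_{12}t^4s^2+(A_{22}-4A_{11})t^3s^3\\
&+2A_{21}t^2s^4-3A_{13}ts^5+2A_{23}s^6.
\end{aligned} \tag{7}
$$
The kernel of $A\mapsto S_A$ is the Lie algebra $\mathfrak h$ of $H$. So this map identifies $T_oM=\mathfrak{sl}(3,\mathbb C)/\mathfrak h$ with $\mathcal V$.

By (7), conjugation of $A$ by $h_a$ acts by
$$
h_a^*v_k=a^{3(k-3)}v_k. \tag{8}
$$
This is the substitution $(s,t)\mapsto(bs,t/b)$ with $b^2=a^3$, which has determinant one. Hence $H$ preserves the tensors (2), and they extend uniquely to $G$-invariant holomorphic tensors $g,\phi$ on $M$. They are canonical: their value at a cubic $NC_0$ does not depend on the choice of $N\in G$. Their pull-backs to $G$ are obtained by putting $A=\sigma$.

### The normal form

The powers $E_x=(t+xs)^6$ span $\mathcal V$, and $v_k(E_x)=x^k$. The definition of the transvectant gives
$$\langle U,E_y\rangle_p=\binom6p(t+ys)^{6-p}\,(y\partial_t-\partial_s)^pU.$$
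Since $(y\partial_t-\partial_s)(t+xs)=y-x$, we obtain
$$
g(E_x,E_y)=\tfrac12(y-x)^6,\qquad
\phi(E_x,E_y,E_z)=-\sqrt{5/2}\,\big[(y-x)(z-x)(z-y)\big]^3 .
$$
In particular $\phi$ is alternating. For $j<k<l$, its coefficient of $v_{jkl}=v_j\wedge v_k\wedge v_l$ is the coefficient of $x^jy^kz^l$ in the last expression. Here $j+k+l=9$, so $l\ge4$. The cube equals
$$(y-x)^3\big(z^6-3(x+y)z^5+3(x^2+3xy+y^2)z^4+\cdots\big),$$
and we read off
$$
\begin{aligned}
g&=v_0v_6-6v_1v_5+15v_2v_4-10v_3^2,\\
\phi&=\sqrt{5/2}\,\big(3v_{126}+3v_{045}-v_{036}-6v_{135}+15v_{234}\big).
\end{aligned}
$$
By (3) and (7), the coordinates of $S_\sigma$ are
$$
(v_0,\dots,v_6)=\Big(\frac{w_1}{\sqrt2},\ \frac{\sqrt2\,z_2}{6},\ \frac{z_3}{\sqrt{10}},\ \frac{i\theta^4}{\sqrt{10}},\ \frac{\sqrt{10}\,w_3}{15},\ -\frac{w_2}{\sqrt2},\ \sqrt2\,z_1\Big).
$$
Thus the $\theta^j$ give a coframe on $M$ along any local section of $G\to M$. Substitution yields
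$$
g=\sum_{j=1}^3z_jw_j+(\theta^4)^2,\qquad
\phi=\tfrac12\,(z_1\wedge z_2\wedge z_3+w_1\wedge w_2\wedge w_3)-\tfrac i2\,\theta^4\wedge\sum_{j=1}^3z_j\wedge w_j .
$$
The metric is $\sum(\theta^j)^2$. The first part of $\phi$ is $\theta^{123}+\theta^{167}-\theta^{257}-\theta^{356}$, and the second, with its sign, is $\theta^{145}+\theta^{246}-\theta^{347}$. This proves (1).

The form $\mathrm{vol}$ is a constant multiple of $v_0\wedge\dots\wedge v_6$. It is $SL(2,\mathbb C)$-invariant, because that group has no nontrivial characters. So it too extends to a $G$-invariant form on $M$.

## 3. Duality implies co-calibration

The automorphism $\Theta(N)=J^{-1}(N^T)^{-1}J$ of $G$ sends $h_a$ to $h_a^{-1}$. It therefore induces a holomorphic involution
$$\iota:M\to M,\qquad \iota(NH)=\Theta(N)H,$$
which fixes $o$.

Geometrically, $\iota$ sends each cubic to its polar reciprocal in the conic with matrix $J$. Indeed, by (5), the tangent line to $NC_0$ at $N\gamma(s,t)$ has pole $\Theta(N)\gamma(t,s)$.

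**Lemma 1.** *The involution $\iota$ acts on $T_oM=\mathcal V$ by $V(s,t)\mapsto -V(t,s)$. It preserves $g$, $\phi$ and $\mathrm{vol}$.*

*Proof.* The derivative of $\Theta$ is $A\mapsto A'=-J^{-1}A^TJ$. Using (6) and transposing a scalar,
$$
S_{A'}(s,t)=-\gamma(t,s)^TA^TJ\,\gamma(s,t)=-\gamma(s,t)^TJA\,\gamma(t,s)=-S_A(t,s).
$$
Since $i^6=-1$, this equals $S_A(it,is)$. The substitution $(s,t)\mapsto(it,is)$ has determinant one, so $\iota$ preserves the three tensors at $o$.

Since $\iota\circ N=\Theta(N)\circ\iota$, the pull-back by $\iota$ of a $G$-invariant tensor is $G$-invariant. Equality at $o$ therefore gives equality everywhere. $\square$

**Lemma 2.** *A one-form or two-form on $M$ that is invariant under $G$ and $\iota$ is zero.*

*Proof.* Its value at $o$ is $H$-invariant. By (8), this value is a multiple of $v_3$, or a linear combination of the forms $v_k\wedge v_{6-k}$. By Lemma 1 we have $\iota^*v_k=-v_{6-k}$, so $\iota$ changes the sign of each of these. The form thus vanishes at $o$, and by homogeneity it vanishes everywhere. $\square$

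**Proof of (4).** Both $G$ and $\iota$ preserve $\phi$ and commute with $d$, $\wedge$ and $*$. They therefore preserve every form built from $\phi$ by these operations.

The two-form $*d*\phi$ is such a form, so Lemma 2 gives $d*\phi=0$.

Now set
$$\lambda=\tfrac17*(\phi\wedge d\phi),\qquad \tau=*d\phi-\lambda\phi .$$
The function $\lambda$ is $G$-invariant, hence constant. By construction, $d\phi=\lambda*\phi+*\tau$ and
$$\phi\wedge*\tau=\phi\wedge d\phi-7\lambda\,\mathrm{vol}=0.$$
Finally, $*(\phi\wedge\tau)$ is an invariant one-form, so Lemma 2 gives $\phi\wedge\tau=0$. $\square$

## 4. The real forms

Let $K\subset G$ be $SU(3)$, $SL(3,\mathbb R)$, or the group $SU(2,1)$ of the Hermitian form $\operatorname{diag}(1,1,-1)$. Then $K\cap H$ is $U(1)$ in the unitary cases and $\mathbb R^*$ in the remaining one. So the orbit $K/(K\cap H)$ of $o$ is a real seven-manifold whose complexified tangent spaces are those of $M$.

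By (3), each $\theta^j$ restricts to a real or an imaginary form on $K$:

| $K$ | imaginary forms | signature of $g$ |
|---|---|---|
| $SU(2,1)$ | none | $(7,0)$ |
| $SU(3)$ | $\theta^1,\theta^2,\theta^5,\theta^6$ | $(3,4)$ |
| $SL(3,\mathbb R)$ | $\theta^4,\theta^5,\theta^6,\theta^7$ | $(3,4)$ |

In each case, $\mathrm{vol}$ and every monomial in (1) contain an even number of imaginary factors. Hence $g$, $\phi$ and $\mathrm{vol}$ are real on the orbit. Restriction to the orbit commutes with $d$, $\wedge$ and $*$, so (4) and the conditions on $\lambda$ and $\tau$ hold there. This completes the proof of the theorem. $\blacksquare$

## References

[B] R. L. Bryant, *Metrics with exceptional holonomy*, Ann. of Math. 126 (1987), 525–576.

[BO] G. Ball and G. Oliveira, *Gauge theory on Aloff–Wallach spaces*, Geom. Topol. 23 (2019); arXiv:1610.04557.

[CMS] F. M. Cabrera, M. D. Monar and A. F. Swann, *Classification of $G_2$-structures*, J. London Math. Soc. 53 (1996), 407–416.

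[CS] H. Chi and E. Solé-Farré, *Gauge theory on cohomogeneity one Spin(7)-manifolds from Aloff–Wallach spaces*, arXiv:2610.27686.

[D] D. C. Duncan, *A plane elliptic curve of order $4k+2$, with singularities all real and distinct, and autopolar by $4k+4$ conics*, Bull. Amer. Math. Soc. 39 (1933), no. 10.

[DD] B. Doubrov and M. Dunajski, *Co-calibrated $G_2$ structure from cuspidal cubics*, Ann. Global Anal. Geom. 42 (2012); arXiv:1107.2813.

[DG] M. Dunajski and M. Godliński, *$GL(2,\mathbb R)$ structures, $G_2$ geometry and twistor theory*, Q. J. Math. 63 (2012); arXiv:1002.3963.

[H] J. Harris, *Algebraic Geometry: A First Course*, Springer, 1992.

[LM] H. V. Lê and M. Munir, *Classification of compact homogeneous spaces with invariant $G_2$-structures*, Adv. Geom. 12 (2012); arXiv:0912.0169.
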